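\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ud}{\mathrm{d}}

\title{Mixed quasi-\'etale quotients without baskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frapporti and Pignatelli showed that the mixed quasi-\'etale surfaces with prescribed $p_g$, $q$ and $K^2$ can be listed by an algorithm, and that the irregular ones of general type are minimal. Both proofs rest on a detailed study of the singularities of the quotient.

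We give short proofs of both results. The first comes from one inequality for the Euler number. The second comes from one bicanonical form, which also shows that irregular mixed quasi-\'etale surfaces are always of general type.

As an application, we recover the classification for $p_g=q\geq 2$ without a computer.
\end{abstract}
\maketitle

\section*{Introduction}

Since the work of Catanese \cite{Cat00}, finite quotients of products of curves have supplied many surfaces of general type with small invariants. They are described by finite group theory, so they can be searched for systematically. For $p_g=q=0$ this was done in \cite{BCG08} for free actions, in \cite{BCGP12,BP12} for diagonal actions, and in \cite{Fra13,FP15} for the actions considered here.

Let $C$ be a smooth complex projective curve of genus $g\geq 2$. Let $G$ be a subgroup of $\Aut(C\times C)=\Aut(C)^2\rtimes\bbZ_2$ in which $G^0:=G\cap\Aut(C)^2$ has index $2$, and suppose that only finitely many points have a nontrivial stabilizer. Then $X=(C\times C)/G$ is called a \textit{mixed quasi-\'etale} (\textit{q.e.}) \textit{quotient}, and its minimal resolution $S$ a \textit{mixed q.e.\ surface}.

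Our first aim is a simpler proof of the main result of Frapporti and Pignatelli \cite{FP15}.

\begin{thmA}
There is an algorithm which, for any integers $p_g$, $q$ and $K^2$, returns a finite list of families whose members are exactly the mixed q.e.\ surfaces with these invariants.
\end{thmA}

The proof in \cite{FP15} classifies the singularities of $X$ through an involution on the resolution of $(C\times C)/G^0$. It then bounds the possible baskets of singularities, bounds the signatures for each basket by means of divisibility results from \cite{BP12}, and finally obtains $|G|$. We bound $|G|$ at the outset. Every singular point contributes positively to the Euler number, so $4(g-1)^2\leq |G|\,e(S)$, and Hurwitz's bound does the rest. The corresponding argument for free actions, where equality holds, is standard. To compute the invariants we use the holomorphic Lefschetz formula and a count of exceptional curves.

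The other general result of that paper, \cite[Theorem 4.5]{FP15}, says that an irregular mixed q.e.\ surface of general type is minimal. In our version, general type is part of the conclusion.

\begin{thmB}
Every mixed q.e.\ surface with $q>0$ is minimal and of general type.
\end{thmB}

The original argument uses the classification of the singularities to construct a double cover of $S$ branched along $(-2)$-curves, and then restrictions on configurations of rational curves on surfaces of general type. Later Pignatelli \cite{Pig20} proved minimality for all mixed actions with $q\geq 3$, by mapping $S$ to the symmetric square of $C/G^0$ and deforming this curve to a nonhyperelliptic one. We use the same map, which also appears in \cite{CP09,FP15}, to write down a bicanonical divisor. This needs no information on the singularities and treats all $q\geq1$ together. Locating $(-1)$-curves inside an effective pluricanonical divisor is a classical device, much used for Hilbert modular surfaces \cite{vdG88}. Fallucca \cite{Fal26} has recently extended it and applied it to diagonal quotients.

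Together, the two arguments give a proof by hand of \cite[Theorem C]{FP15}.

\begin{thmC}
The mixed q.e.\ surfaces with $p_g=q\geq2$ form one irreducible family. Its members are quotients by a free action of $\bbZ_4$, with $p_g=q=2$, $K^2=8$ and $H_1(S,\bbZ)\cong\bbZ_2\times\bbZ^4$.
\end{thmC}

The tables for $p_g=q\leq1$ in \cite[Theorems A and B]{FP15} were obtained by running a program, and we do not recompute them. Our algorithm is simpler to state and to justify, but it examines more cases than that program does (Remark \ref{speed}).

Section \ref{data} recalls how mixed q.e.\ surfaces are encoded by finite groups.

Section \ref{inv} expresses their invariants in these terms.

Section \ref{min}, which is independent of Section \ref{inv}, contains the proof of Theorem B.

Section \ref{class} bounds the group and proves Theorems A and C.

\section{The algebraic data}\label{data}

We write $\pi\colon C\times C\to X$ for the quotient map and $\rho\colon S\to X$ for the minimal resolution. As is customary, we assume that $G^0$ acts faithfully on both factors. This is no restriction: an element acting trivially on one factor acts freely on the other, and dividing by the subgroup generated by these elements replaces $C\times C$ by an \'etale quotient of the same kind.

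We regard $G^0$ as a subgroup of $\Aut(C)$ through the first factor. Let $c\colon C\to C':=C/G^0$ be the quotient map, and $\Omega\subset C$ its set of ramification points.

\begin{thm}[{\cite[Proposition 3.16]{Cat00}}]\label{normalform}
Choose $\tau'\in G\setminus G^0$, and put $\tau=\tau'^2$ and $\varphi(\gamma)=\tau'\gamma\tau'^{-1}$. In suitable coordinates on $C\times C$,
\begin{equation}\label{action}
\gamma(x,y)=(\gamma x,\varphi(\gamma)y)\quad(\gamma\in G^0),\qquad \tau'(x,y)=(y,\tau x).
\end{equation}
Conversely, these formulas define a faithful action of any group $G$ containing a given $G^0\subset\Aut(C)$ with index $2$.
\end{thm}

The following criterion is due to Frapporti \cite{Fra13}.

\begin{lem}\label{qe}
The action \eqref{action} is free off a finite set if and only if $G\setminus G^0$ contains no involution. In that case $|G^0|$ is even, and every point with nontrivial stabilizer lies in $\Omega\times\Omega$.
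\end{lem}

\begin{proof}
An involution exchanging the factors has the form $(x,y)\mapsto(\alpha^{-1}y,\alpha x)$ and fixes the graph of $\alpha$. Suppose there is none. Since squares lie in $G^0$, every nontrivial stabilizer contains a nontrivial element of $G^0$, and the fixed points of such an element are in $\Omega\times\Omega$. Moreover $G$ has an element of order $2$, which must belong to $G^0$.
\end{proof}

\begin{defi}
A \textit{datum of genus $q$} consists of a finite group $G$, a subgroup $G^0$ of index $2$ containing all involutions of $G$, an element $\tau'\in G\setminus G^0$, and a tuple $(a_1,b_1,\dots,a_q,b_q;h_1,\dots,h_r)$ generating $G^0$. We require that $\prod_j[a_j,b_j]\cdot h_1\cdots h_r=1$, that each $h_i$ has order $m_i\geq2$, and that
\[
\Theta:=2q-2+\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)>0.
\]
\end{defi}

We recall Riemann's Existence Theorem (see \cite[Chapter III]{Mir95}). Take a curve $C'$ of genus $q$, a set of $r$ points on it, and standard generators of the fundamental group of the complement. The tuple is then the monodromy of a connected $G^0$-cover $c\colon C\to C'$, and every faithful action of $G^0$ on a curve of genus at least $2$ arises from such a tuple. Furthermore:
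\begin{itemize}
\item[(R1)] $2g-2=|G^0|\Theta$ and $\Theta\geq 1/42$ (Hurwitz's formula and bound);
\item[(R2)] $\Omega=\bigsqcup_i G^0/\langle h_i\rangle$ as a $G^0$-set, and the stabilizer of $x=\gamma\langle h_i\rangle$ acts on $T_xC$ by the character $\lambda_x$ with $\lambda_x(\gamma h_i\gamma^{-1})=\exp(2\pi\sqrt{-1}/m_i)$.
\end{itemize}

By Theorem \ref{normalform} and Lemma \ref{qe}, a datum therefore defines an irreducible family of mixed q.e.\ surfaces, parametrized by the Teichm\"uller space of the pointed curve $C'$. Every mixed q.e.\ surface belongs to the family of some datum.

\section{The invariants of a mixed q.e.\ surface}\label{inv}

Let $P=(x,y)$ have stabilizer $G_P\neq\{1\}$. Linearizing the action, we identify $X$ near $\pi(P)$ with $\bbC^2/G_P$, where $\bbC^2=T_xC\oplus T_yC$ and $G_P$ acts freely off the origin. The elements of $G_P\cap G^0$ are diagonal and the others are antidiagonal.

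Put $A=G_P$ if $G_P$ is abelian, and $A=G_P\cap G^0$ otherwise. In the first case we change basis so that $A$ is diagonal. In both cases the first diagonal entry embeds $A$ in $\bbC^*$. Hence $A$ is generated by
\[
h=\diag(\zeta,\zeta^a),\qquad \zeta=\exp(2\pi\sqrt{-1}/n),\quad 0<a<n,\quad\gcd(a,n)=1.
\]
If $G_P$ is not abelian then $a\neq1$, since a group with a central subgroup of index $2$ is abelian.

For a rational number $t>1$, let $L(t)$ be the length of the continued fraction $t=k_1-1/(k_2-\cdots)$ with all $k_i\geq2$. We use the Hirzebruch--Jung resolution \cite[III.5]{BHPV}: the minimal resolution of $\bbC^2/\langle h\rangle$ is a chain of $L(n/a)$ smooth rational curves with self-intersections $-k_i$, and the strict transform of the image of either axis meets the chain transversally in one point. The next lemma reduces to this case by blowing up the origin, as in the classical treatment of quotient singularities (cf.\ \cite{Bri68}).

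\begin{lem}\label{count}
The fibre $\rho^{-1}(\pi(P))$ is a tree of $\ell_P\geq1$ smooth rational curves, where
\[
\ell_P=\begin{cases}L(n/a)&\text{if $G_P$ is abelian,}\\ 3+L\big(n/(a-1)\big)&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
We may assume that $G_P$ is not abelian. Its scalar matrices form a subgroup $Z\subset A$ of order $d=\gcd(n,a-1)$. Let $(u,v)$ be the coordinates of $\bbC^2$. Blowing up the origin and dividing by $Z$, we get a smooth surface $M$ with a chart $(u^d,t)$, where $t=v/u$. The group $G_P/Z$, of order $2n/d$, acts faithfully on the exceptional curve $\bbP^1\subset M$ and freely on its complement.

The element $h$ acts in this chart as $\diag(\zeta^d,\zeta^{a-1})$. The antidiagonal elements induce $n/d$ involutions $t\mapsto \mathrm{const}/t$ of $\bbP^1$, which have $2n/d$ distinct fixed points in all. So there are three nonfree orbits: $\{0,\infty\}$, with stabilizer $A/Z$, and two orbits with stabilizers of order $2$. In $M/(G_P/Z)$, the first gives a point resolved by a chain of $L(n/(a-1))$ curves. The other two give nodes, resolved by disjoint $(-2)$-curves $F_1,F_2$.

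Together with the strict transform $F_0$ of the image of $\bbP^1$, these curves form the exceptional tree of a resolution of $\bbC^2/G_P$. Its intersection form is negative definite, so
\[
0>(2F_0+F_1+F_2)^2=4F_0^2+4.
\]
Thus $F_0^2\leq-2$, and the resolution is minimal.
\end{proof}

The first two formulas below are known (see \cite{Fra13} and \cite[Section 2]{FP15}). The third takes the place of the computation of $K_S^2$ in \cite{FP15}.

\begin{prop}\label{formulas}
We have $q(S)=g(C')$ and
\begin{align}
e(S)&=\frac{|G^0|\Theta^2}{2}+\sum_P\Big(\ell_P+1-\frac1{|G_P|}\Big),\label{euler}\\
\chi(\OO_S)&=\frac{|G^0|\Theta^2}{8}+\sum_P\frac1{|G_P|}\sum_{1\neq\gamma\in G_P}\frac1{\det(1-\ud\gamma_P)},\label{chi}
\end{align}
where $P$ runs over representatives of the nonfree $G$-orbits in $C\times C$.
\end{prop}

\begin{proof}
By (R1), $e(C\times C)/|G|=|G^0|\Theta^2/2$. Off the nonfree orbits $\pi$ is a covering of degree $|G|$, so the smooth locus of $X$ has Euler number $|G^0|\Theta^2/2-\sum_P1/|G_P|$. A tree of $\ell$ smooth rational curves has Euler number $\ell+1$. This proves \eqref{euler}.

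Quotient singularities are rational, so $H^i(\OO_S)=H^i(\OO_{C\times C})^G$. In particular $q(S)$ is the dimension of the space of $G$-invariant holomorphic $1$-forms. The $G^0$-invariant ones are the forms $\pr_1^*c^*\omega_1+\pr_2^*c^*\omega_2$ with $\omega_i\in H^0(K_{C'})$, and $\tau'$ exchanges $\omega_1$ and $\omega_2$. Hence $q(S)=g(C')$.

Likewise, $\chi(\OO_S)$ is the average over $\gamma\in G$ of $\sum_i(-1)^i\operatorname{tr}\big(\gamma^*|H^i(\OO_{C\times C})\big)$. For $\gamma=1$ this number is $(g-1)^2$. For $\gamma\neq1$ the fixed points are isolated and nondegenerate, and by the holomorphic Lefschetz formula \cite[Theorem 4.12]{AB68} it equals $\sum_{\gamma Q=Q}1/\det(1-\ud\gamma_Q)$. Grouping the points $Q$ into orbits gives \eqref{chi}.
\end{proof}

\begin{cor}\label{computable}
The numbers $p_g(S)$, $q(S)$ and $K_S^2$ depend only on the datum, and are obtained from it by a finite calculation.
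\end{cor}

\begin{proof}
By (R2) and \eqref{action}, the datum gives the finite $G$-set $\Omega\times\Omega$, and hence all nonfree orbits and their stabilizers. Let $\gamma$ fix $P=(x,y)$. If $\gamma\in G^0$, then $\ud\gamma_P=\diag(\lambda_x(\gamma),\lambda_y(\varphi(\gamma)))$. Otherwise $\ud\gamma_P$ is antidiagonal, so its eigenvalues are the two square roots of $\lambda_x(\gamma^2)$. These roots of unity give $n$, $a$ and $\det(1-\ud\gamma_P)$, so \eqref{euler} and \eqref{chi} can be evaluated exactly in a cyclotomic field. Finally $p_g=\chi-1+q$, and $K^2=12\chi-e$ by Noether's formula.
\end{proof}

\begin{rem}
For instance, take $G=\bbZ_4$, $q=1$ and $r=2$, so that $\Theta=1$. There are three orbits in $\Omega\times\Omega$, with $(n,a)=(4,3),(4,3),(2,1)$. We get $e=1+\frac{15}4+\frac{15}4+\frac32=10$ and $\chi=\frac14+\frac5{16}+\frac5{16}+\frac18=1$. Thus $K^2=2$, in agreement with the first row of \cite[Table 2]{FP15}.
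\end{rem}

\section{The minimality}\label{min}

Let $W$ be the symmetric square of $C'$, a smooth surface. By \eqref{action}, the map $(x,y)\mapsto c(x)+c(y)$ is $G$-invariant. It induces a surjective morphism $f\colon S\to W$ which contracts every $\rho$-exceptional curve. For $x\in C$, let $\Gamma_x\subset S$ be the strict transform of $\pi(\{x\}\times C)$. Then $f(\Gamma_x)$ is the curve $c(x)+C'\cong C'$.

Assume that $q(S)>0$. A nonzero holomorphic $1$-form on $S$ pulls back to a $G^0$-invariant one on $C\times C$, so $C'$ carries a holomorphic $1$-form $\omega\neq0$. Put $\theta=c^*\omega$.

\begin{prop}\label{bican}
There is an effective divisor $D\in|2K_S|$ whose components are exactly the $\rho$-exceptional curves and the curves $\Gamma_x$ with $\theta(x)=0$.
\end{prop}

\begin{proof}
The form $\pr_1^*\omega\wedge\pr_2^*\omega$ on $C'\times C'$ changes sign when the factors are exchanged. Its square therefore descends to a rational bicanonical form $\sigma\neq 0$ on $W$. Let $D$ be the divisor of $f^*\sigma$.

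The pull-back of $\sigma$ to $C\times C$ is $(\pr_1^*\theta\wedge\pr_2^*\theta)^{\otimes2}$. It is holomorphic, and it vanishes exactly on the curves $\{x\}\times C$ with $\theta(x)=0$ and on their images under $\tau'$. Since $\pi$ is \'etale off a finite set, the statement holds away from the exceptional curves.

Next, every point of $W$ is the origin of local coordinates $(u,v)$ in which
\[
\sigma=\psi\,\frac{(\ud u\wedge \ud v)^{\otimes2}}{v},\qquad\psi\text{ holomorphic}.
\]
Off the diagonal this is clear, because $\sigma$ is holomorphic there. At a point $2p$, take a coordinate $z$ centred at $p$, put $u=z_1+z_2$ and $v=(z_1-z_2)^2$, and note that $(\ud u\wedge\ud v)^{\otimes2}=16v\,(\ud z_1\wedge\ud z_2)^{\otimes2}$.

Let $F$ be a $\rho$-exceptional curve, and take such coordinates at the point $f(F)$. Let $t=0$ be an equation of $F$ near a general point. There $f^*u=t\alpha$ and $f^*v=t^k\beta$, with $k\geq1$, $\alpha$ holomorphic and $\beta$ a unit. Since $\ud t\wedge\ud t=0$, the form $\ud(t\alpha)\wedge\ud(t^k\beta)$ is divisible by $t^k$. So $f^*\sigma$ vanishes along $F$ to order at least $2k-k>0$.
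\end{proof}

\begin{proof}[Proof of Theorem B]
A $(-1)$-curve $E$ would satisfy $D.E=-2$, and so would be a component of $D$. It cannot be $\rho$-exceptional, because $\rho$ is the minimal resolution. It cannot be one of the $\Gamma_x$, because these map onto $C'$, which has positive genus. Hence $S$ is minimal.

As $g\geq2$, the form $\theta$ has a zero. Being $G^0$-invariant, it vanishes on a whole fibre $c^{-1}(p)$. Every component of $N:=f^*(p+C')$ is then a component of $D$, so $mD\geq N$ for large $m$. The curve $p+C'$ has self-intersection $1$, so $N^2=\deg f>0$. Thus the effective divisor $N$ is big, and so is $K_S$.
\end{proof}

\begin{rem}
If $\pi$ is branched along a curve, then $f^*\sigma$ has a pole on that curve. The theorem does fail in this situation: there are nonminimal examples with $q=1$ and $q=2$ in \cite{CF18}.
\end{rem}

\section{The classification}\label{class}

\begin{prop}\label{bound}
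Let $S$ be a mixed q.e.\ surface, and put $e=e(S)$. Then
\begin{equation}\label{key}
|G^0|\Theta^2+3\,|\Sing(X)|\leq 2e.
\end{equation}
In particular $|G|\leq 84^2e$ and $r\leq2\sqrt e+4$.
\end{prop}

\begin{proof}
The sum in \eqref{euler} has one term for each singular point, and each term is at least $3/2$. This is \eqref{key}. Since $\Theta\geq1/42$, we get $|G|\leq4e/\Theta^2\leq84^2e$. Since $|G^0|\geq2$, we get $r/2-2\leq\Theta\leq\sqrt e$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $e=12(1-q+p_g)-K^2$. If $e\leq0$ or $q<0$, return the empty list. Otherwise:
\begin{enumerate}
\item list all data of genus $q$ with $|G|\leq84^2e$ and $r\leq2\sqrt e+4$;
\item compute the invariants of each datum by Corollary \ref{computable}, and return those with the prescribed $p_g$ and $K^2$.
\end{enumerate}
The first step runs over groups of bounded order and tuples of bounded length, so the procedure terminates. All surfaces in the returned families have the prescribed invariants. Conversely, a mixed q.e.\ surface with these invariants has Euler number $e$ by Noether's formula. By Propositions \ref{formulas} and \ref{bound} its datum is listed in the first step, and it is kept in the second.
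\end{proof}

\begin{rem}\label{speed}
In practice one would first fix the $m_i$ and use $|G^0|\leq2e/\Theta^2$. For $p_g=q=1$ we have $\Theta\geq1/2$, and $e\leq11$ by Theorem B, so $|G^0|\leq88$. For $q=0$ the bound is large. There the baskets of \cite{FP15}, though not needed for the proof, remain valuable for shortening the search. As in that paper, data related by Hurwitz moves define the same family and may be identified afterwards.
\end{rem}

\begin{proof}[Proof of Theorem C]
Let $p_g=q\geq2$, so that $\chi(\OO_S)=1$. By Theorem B, $K_S^2\geq1$, so the right side of \eqref{key} is at most $22$. Recall that $|G^0|$ is even.

Suppose $r>0$. Then $\Theta\geq5/2$, which forces $|G^0|=2$. The relation $h_1\cdots h_r=1$ makes $r$ even, so $\Theta\geq3$. The $r^2\geq4$ points of $\Omega\times\Omega$ are fixed by $G^0$, and give at least two singular points of $X$. The left side of \eqref{key} is then at least $18+6$, a contradiction.

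Hence $r=0$ and the action is free. Now \eqref{chi} reads $1=|G^0|(q-1)^2/2$, so $q=2$ and $|G^0|=2$. By Lemma \ref{qe}, $G\cong\bbZ_4$. Conversely, every connected \'etale double cover of a curve of genus $2$ gives, with $G=\bbZ_4$, a surface with $q=2$, $\chi=1$ and $e=4$, and so $K^2=8$. These covers correspond to the nonzero elements of $H^1(C',\bbZ_2)$. The mapping class group permutes them transitively, through $\mathrm{Sp}_4(\bbZ_2)$, so there is a single family.

It remains to compute $H_1(S)$, with integer coefficients. Since $H_2(\bbZ_4)=0$, the covering $\pi$ gives an exact sequence
\[
0\to H_1(C\times C)_G\to H_1(S)\to\bbZ_4\to0,
\]
where the subscript denotes coinvariants. Adding the two components identifies the first group with $H_1(C)_{G^0}$. The analogous sequence for $c$ identifies the latter with $\Lambda=\ker(H_1(C')\to\bbZ_2)\cong\bbZ^4$. Choose $t\in\pi_1(C')$ whose homology class is primitive and not in $\Lambda$. Then $\delta=2[t]$ is primitive in $\Lambda$. On the universal cover, $\tau'$ lifts to $w(x,y)=(y,tx)$, and $w^4=(t^2,t^2)$ has class $2\delta$. Therefore
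\[
H_1(S)\cong(\Lambda\oplus\bbZ w)/\langle4w-2\delta\rangle\cong\bbZ_2\times\bbZ^4.\qedhere
\]
\end{proof}

\end{document}
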